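\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{openproblem}{Open problem}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Var}{Var}
\title[The Henrot--Michetti eigenvalue conjecture]
{On the Henrot--Michetti Conjecture: Failure of the Upper Bound and a
Sharp Lower Bound for Symmetric and Thin Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Henrot and Michetti conjectured that $1\leq\mu_1A/(\sigma_1P)\leq2$ on
convex planar domains, where $\mu_1$ and $\sigma_1$ are the first positive
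Neumann and Steklov eigenvalues, $A$ is the area, and $P$ is the
perimeter. We disprove the conjecture: the ratio exceeds $2.004$ on a
circular sector of opening $1/4$. We also prove the lower inequality,
which is strict and sharp, for all centrally symmetric convex domains and
for all sufficiently thin convex domains. For arbitrary convex domains we
raise the known lower bound from $0.627\ldots$ to $\pi^2/12=0.822\ldots$.
In the limit of collapsing domains, both conjectured inequalities are
shown to hold.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^2$ be a bounded connected Lipschitz domain with area
$A$ and perimeter $P$. Its first positive Neumann and Steklov eigenvalues
are
\[
 \mu_1=\min_{\int_\Omega v=0}
 \frac{\int_\Omega|\nabla v|^2}{\int_\Omega v^2},\qquad
 \sigma_1=\min_{\int_{\partial\Omega}v=0}
 \frac{\int_\Omega|\nabla v|^2}{\int_{\partial\Omega}v^2},
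\]
with $v\in H^1(\Omega)$. We study the scale-invariant ratio
\[
 F(\Omega)=\frac{\mu_1A}{\sigma_1P}.
\]

Comparisons of these eigenvalues go back to Kuttler and
Sigillito~\cite{KS}. Girouard, Henrot, and Lagac\'e~\cite{GHL} connected
$\sigma_1P$ with $\mu_1A$ through homogenization. Bucur, Henrot, and
Michetti~\cite{BHM} found dumbbells with $F<1$. Henrot and
Michetti~\cite{HM} then showed that $F$ takes arbitrarily small and
arbitrarily large values, whereas convex domains satisfy
\begin{equation}\label{eq:known}
 0.627\ldots=\frac{\pi^2}{6\sqrt[3]{18}}\leq F(\Omega)\leq9.04.
\end{equation}
They also found that $F$ tends to $1$ on collapsing rectangles and to $2$
on collapsing triangles. These limits and numerical experiments suggested
the following statement.

\begin{conjecture}[Henrot--Michetti \cite{HM}]
Every bounded convex planar domain satisfies
\begin{equation}\label{eq:conjecture}
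 1\leq F(\Omega)\leq2.
\end{equation}
\end{conjecture}

Our approach is modeled on the recent work of Ji~\cite{Ji} on a two-sided
conjecture of Laugesen and Siudeja for the first Dirichlet eigenvalue. Ji
projects the domain onto a well-chosen line and bounds the variance of
the projected density by writing it as a mixture of extremal densities.
He refutes the conjectured upper bound with a polynomial trial function
whose integrals are computed exactly. We use both devices here.

Our first result shows that \eqref{eq:conjecture} is false.

\begin{theorem}\label{thm:main}
The convex sector
\begin{equation}\label{eq:domain}
 \Sigma=\left\{(r\cos\theta,r\sin\theta):0<r<1,\ |\theta|<\tfrac18\right\}
\end{equation}
has $\mu_1A>1.835$ and $\sigma_1P<0.9156$. In particular,
$F(\Sigma)>2.004$.
\end{theorem}

Let $\mathcal C$ denote the class of bounded convex planar domains. For
$\Omega\in\mathcal C$, let $D$ be the diameter and $w$ the minimal width.

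\begin{theorem}\label{thm:sharp}
There is an absolute constant $\varepsilon_0>0$ such that
$\Omega\in\mathcal C$ satisfies
\[
 \sigma_1P<\mu_1A
\]
in each of the following cases:
\begin{enumerate}
\item[(i)] $\Omega$ is centrally symmetric;
\item[(ii)] $w\leq\varepsilon_0D$.
\end{enumerate}
In both classes the infimum of $F$ equals $1$.
\end{theorem}

We do not prove $F\geq1$ for nonsymmetric domains with
$w>\varepsilon_0D$. For these we have the following improvement of
\eqref{eq:known}.

\begin{theorem}\label{thm:general}
Every $\Omega\in\mathcal C$ satisfies $F(\Omega)\geq\pi^2/12$.
\end{theorem}

Finally, Theorem~\ref{thm:thin} shows that both inequalities in
\eqref{eq:conjecture} hold for the one-dimensional limit of $F$ on
collapsing domains. The failure of the upper bound is therefore invisible
in that limit.

\subsection{Proof strategy}

The Neumann eigenvalue of $\Sigma$ is explicit, so the counterexample
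needs only a good Steklov trial function. We use a cubic polynomial in
$r$ with a small angular correction.

Write $\Var_\partial$ for variance with respect to normalized arclength
on $\partial\Omega$. The definition of $\sigma_1$ gives
\begin{equation}\label{eq:steklov}
 \sigma_1P\,\Var_\partial(v)\leq\int_\Omega|\nabla v|^2,
 \qquad v\in H^1(\Omega).
\end{equation}
We project arclength onto a diameter and decompose the result into
elementary measures. This gives $\Var_\partial(x)\geq D^2/12$, and
Theorem~\ref{thm:general} follows.

For Theorem~\ref{thm:sharp} we normalize $\mu_1=1$ and argue by
contradiction. If $w\leq4/3$, the Neumann problem yields a Schr\"odinger
inequality for the concave function $h$ that gives the lengths of the
cross sections. We decompose $h$ into an affine function and functions
with a single break. The Neumann constraint and the Steklov quotient of a
cosine are then compared one break at a time. If $w>4/3$ and $\Omega$ is
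symmetric, we use the Neumann eigenfunction itself as the Steklov trial
function. Rellich's identity reduces the required estimate to an
inequality on the boundary curve.

\section{The sector and its Neumann eigenvalue}

\begin{lemma}\label{lem:sector}
The sector \eqref{eq:domain} has $A=1/8$, $P=9/4$, and
$\mu_1=j_{1,1}^2$, where $j_{1,1}$ is the first positive zero of $J_1$.
In particular, $\mu_1>14.68$.
\end{lemma}
\begin{proof}
The opening is $1/4$, which gives $A$ and $P$. Separate variables using
the angular modes $\cos(4\pi n(\theta+1/8))$, $n\geq0$. For $n\geq1$, the
angular derivative alone makes the Rayleigh quotient at least $16\pi^2$,
since $r<1$. For $n=0$, the nonconstant eigenfunctions are $J_0(kr)$ with
$J_1(k)=0$ and $k>0$. The smallest such $k$ is
$j_{1,1}=3.83170\ldots$~\cite{Watson}, and
$14.68<j_{1,1}^2<16\pi^2$.
\end{proof}

\section{The trial function and its moments}

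On $\Sigma$, define the Lipschitz function
\begin{equation}\label{eq:trial}
 v=p(r)+q(r)(1-64\theta^2),\qquad
 p(r)=5-16r+12r^2-3r^3,\qquad q(r)=\frac{2r^2-r}{16}.
\end{equation}

\begin{proposition}\label{prop:moments}
The function \eqref{eq:trial} satisfies
\[
 \int_\Sigma|\nabla v|^2=\frac{43111}{11520},\qquad
 \int_{\partial\Sigma}v=\frac1{96},\qquad
 \int_{\partial\Sigma}v^2=\frac{123607}{13440}.
\]
\end{proposition}
\begin{proof}
Put $\chi=1-64\theta^2$. The averages of $\chi$, $\chi^2$, and
$\chi_\theta^2$ over $|\theta|<1/8$ are $2/3$, $8/15$, and $256/3$.
Therefore
\[
 \int_\Sigma|\nabla v|^2=\frac14\int_0^1
 \left(rp'^2+\frac43rp'q'+\frac8{15}rq'^2+\frac{256}3\frac{q^2}r\right)\dd r.
\]
Since $p'=-(4-3r)^2$ and $q'=(4r-1)/16$, we have
\[
 \int_0^1rp'^2=\frac{151}{10},\quad
 \int_0^1rp'q'=-\frac{137}{960},\quad
 \int_0^1rq'^2=\frac{11}{1536},\quad
 \int_0^1\frac{q^2}r=\frac1{1536}.
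\]
This gives the first formula. On each straight side $v=p$, with
$\int_0^1p=1/4$ and $\int_0^1p^2=173/42$. On the arc, which has length
$1/4$, we have $v=-2+\chi/16$. There the averages of $v$ and $v^2$ are
$-47/24$ and $1841/480$. Adding the three contributions gives the other
two formulas.
\end{proof}

\section{Proof of the counterexample}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:moments},
\[
 \int_\Sigma|\nabla v|^2<3.7423,\qquad
 P\,\Var_\partial(v)=\frac{123607}{13440}-\frac49\cdot\frac1{96^2}>9.1969.
\]
Inequality \eqref{eq:steklov} and Lemma~\ref{lem:sector} now give
\[
 \sigma_1P<\frac94\cdot\frac{3.7423}{9.1969}<0.9156,\qquad
 \mu_1A>\frac{14.68}8=1.835.
\]
Finally, $1.835/0.9156>2.004$.
\end{proof}

\section{The variance of the boundary}

We give two estimates for the boundary variance of a coordinate function.
The first follows the mixture argument of \cite[Lemma~6.1]{Ji}, with
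arclength in place of area.

\begin{lemma}\label{lem:diameter}
If the $x$-axis contains a diameter of $\Omega\in\mathcal C$, then
$\Var_\partial(x)\geq D^2/12$.
\end{lemma}
\begin{proof}
Let the diameter be $[0,1]\times\{0\}$. Call a finite measure on $[0,1]$
\emph{dispersed} if the integral of $(x-c)^2-1/12$ against it is
nonnegative for every $c\in\R$. Equivalently, its normalization has
variance at least $1/12$. This property is preserved by sums and
mixtures.

Let $\upsilon_I$ be the uniform probability measure on an interval $I$.
The following measures are dispersed:
\begin{equation}\label{eq:elementary}
 \upsilon_{[0,t]}+\upsilon_{[1-t',1]}\quad(t+t'\leq1),\qquad
 \upsilon_{[0,1]}+m\upsilon_{[0,t]}\quad(0\leq m\leq1-2t).
\end{equation}
Indeed, with $r=(t+t')/2\leq1/2$, the variance of the first is
\[
 \frac{t^2+t'^2}{24}+\frac{(1-r)^2}4
 \geq\frac1{12}+\frac{(1-r)(1-2r)}6.
\]
With $d=m(1-t)/(1+m)\leq1/2-t$, the variance of the second is
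\[
 \frac1{12}+\frac{d(2-4t-3d)}{12}.
\]
Both are at least $1/12$.

The diameter divides $\partial\Omega$ into two arcs. Up to reflection,
each is the graph of a continuous concave function $b$ with
$b(0)=b(1)=0$. We must show that $\sqrt{1+b'^2}\dd x$ is dispersed. Since
\[
 \sqrt{1+s^2}=\int_0^\infty\frac{\max(|s|,\tau)}{(1+\tau^2)^{3/2}}\dd\tau,
\]
it is enough to treat $\max(|b'|,\tau)\dd x$ for a fixed $\tau>0$. Write
\[
 \max(|b'|,\tau)\dd x=\tau\upsilon_{[0,1]}+m_1\nu_1+m_2\nu_2,
\]
where $m_1\nu_1=(b'-\tau)_+\dd x$, $m_2\nu_2=(-b'-\tau)_+\dd x$, and
$\nu_1,\nu_2$ are probability measures. Terms of zero mass are omitted.
By concavity, $\nu_1$ has a nonincreasing density with support $[0,t_1]$,
and $\nu_2$ has a nondecreasing density with support $[1-t_2,1]$, where
$t_1+t_2\leq1$. Thus $\nu_1$ is a mixture of the measures
$\upsilon_{[0,t]}$ with $t\leq t_1$, and similarly for $\nu_2$.

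By reflection, assume $m_1\geq m_2$. We have
\[
 m_1=b(t_1)-\tau t_1,\qquad
 m_2=\max_x\bigl(b(x)-\tau(1-x)\bigr)\geq b(t_1)-\tau(1-t_1).
\]
Hence $m_1-m_2\leq\tau(1-2t_1)$. It follows that $m_2(\nu_1+\nu_2)$ and
$\tau\upsilon_{[0,1]}+(m_1-m_2)\nu_1$ are multiples of mixtures of the
measures \eqref{eq:elementary}. Their sum is dispersed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $v=x$ in \eqref{eq:steklov}. Lemma~\ref{lem:diameter} gives
$\sigma_1P\leq12A/D^2$, and the Payne--Weinberger inequality~\cite{PW}
states that $\mu_1\geq\pi^2/D^2$.
\end{proof}

From now on the $y$-axis is a direction of minimal width, and
\begin{equation}\label{eq:frame}
 \Omega=\{(x,y):0<x<L,\ a(x)<y<b(x)\},\qquad h=b-a.
\end{equation}
The difference body $\overline\Omega-\overline\Omega$ contains the
centered disk of radius $w$, so $\overline\Omega$ has a vertical chord of
length $w$. At its abscissa $x_0$, the concave function $b$ is maximal
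and the convex function $a$ is minimal. In particular,
\begin{equation}\label{eq:slopes}
 a'b'\leq0\quad\text{almost everywhere}.
\end{equation}

\begin{lemma}\label{lem:width}
If $\Var_\partial(x)\leq1$ in the coordinates \eqref{eq:frame}, then
$A^2\leq4w^2+16w/3$.
\end{lemma}
\begin{proof}
Let $c$ be the boundary mean of $x$, and let $g=(x-c)^2-1$, with negative
part $g_-$. Along $\partial\Omega$ we have
$|\mathrm dy|\leq\mathrm ds\leq|\mathrm dx|+|\mathrm dy|$. Hence
\[
 0\geq\int_{\partial\Omega}g\dd s
 \geq\int_{\partial\Omega}g\,|\mathrm dy|
      -\int_{\partial\Omega}g_-\,|\mathrm dx|.
\]
The last integral is at most $2\int_\R g_-=8/3$. If a horizontal chord
has length $l(y)$, the values of $g$ at its ends have sum at least
$l(y)^2/2-2$. Since $\int l\dd y=A$, the Cauchy--Schwarz inequality gives
$0\geq A^2/(2w)-2w-8/3$.
\end{proof}

\section{Narrow domains}

We next reduce the Neumann problem to one dimension. Averaging over cross
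sections is a standard step; see, for example, \cite{Jerison}. The
passage to a Schr\"odinger form is due to Payne and
Weinberger~\cite{PW}. We use the term $h'^2/h^2$ in their potential to
absorb the entire two-dimensional error. Let $\kappa=-h''$, a nonnegative
measure on $(0,L)$.

We shall use the fact that Neumann eigenfunctions of a convex domain
belong to $H^2(\Omega)$~\cite{Grisvard}. In the plane they are therefore
continuous on $\overline\Omega$.

\begin{lemma}\label{lem:reduction}
Suppose that $\mu_1=1$ and $w\leq4/3$. Then
\begin{equation}\label{eq:tau}
 \tau:=\frac34-\frac{w^2}{3(1-w^2/\pi^2)}>0,
\end{equation}
and some nonzero $\phi\in H^1_0(0,L)$ satisfies
\begin{equation}\label{eq:schrodinger}
 \int_0^L(\phi'^2-\phi^2)\dd x+\int_{(0,L)}\frac{\phi^2}{2h}\dd\kappa
 +\tau\int_0^L\frac{h'^2}{h^2}\phi^2\dd x\leq0.
\end{equation}
In particular, $L\geq\pi$.
\end{lemma}
\begin{proof}
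The term subtracted in \eqref{eq:tau} is less than $0.73$. Let $u$ be an
eigenfunction for $\mu_1$, and let $\bar u(x)$ be its average over the
vertical section at $x$. The divergence theorem gives
\[
 Y(x):=\int_{a(x)}^{b(x)}u_x\dd y=-\int_0^xh\bar u.
\]
Differentiating $\bar u=\int_0^1u(x,a+th)\dd t$ gives
\[
 h\bar u'=Y+Z,\qquad Z=\int_a^b\xi u_y\dd y,\qquad
 \xi=a'+\frac{y-a}hh'.
\]
By \eqref{eq:slopes}, the average of $\xi^2$ over a section is
$(a'^2+a'b'+b'^2)/3\leq h'^2/3$.

Set $\phi=Y/\sqrt h$. Near $x=0$, concavity of $h$ and boundedness of $u$
give $Y=O(xh)$ and $h'/h=O(1/x)$. The same holds near $L$. Thus
$h'\phi/h$ is bounded, and $\phi$ is Lipschitz and vanishes at both ends.
This justifies the integrations by parts below. First,
\begin{equation}\label{eq:flux}
 \int h\bar u^2=\int Y\bar u'=\int\phi^2+B,\qquad
 B:=\int\frac{YZ}h\leq\|u_y\|_2\left(\frac13\int h'^2\phi^2\right)^{1/2}.
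\end{equation}
The Cauchy--Schwarz and Poincar\'e inequalities on vertical sections give
\[
 \int\phi^2+\|u_y\|_2^2\leq\int_\Omega|\nabla u|^2=\int_\Omega u^2
 \leq\int h\bar u^2+\frac{w^2}{\pi^2}\|u_y\|_2^2.
\]
So $(1-w^2/\pi^2)\|u_y\|_2^2\leq B$. If $\phi$ vanished identically, then
$\bar u$ and $u_y$ would vanish too, which is impossible. Combining the
two estimates for $B$ and using $h\leq w$, we obtain
\[
 B\leq\frac1{3(1-w^2/\pi^2)}\int h'^2\phi^2
 \leq\left(\frac34-\tau\right)\int\frac{h'^2}{h^2}\phi^2.
\]
On the other hand,
\[
 \int h\bar u^2=\int\left(\phi'+\frac{h'}{2h}\phi\right)^2
 =\int\phi'^2+\int\frac{\phi^2}{2h}\dd\kappa
  +\frac34\int\frac{h'^2}{h^2}\phi^2.
\]
Inserting these two formulas in \eqref{eq:flux} proves
\eqref{eq:schrodinger}. Wirtinger's inequality then gives $L\geq\pi$.
\end{proof}

Inequality \eqref{eq:schrodinger} does not change when $h$ is multiplied
by a constant. Put $\ell=L/2$ and $g=h/h(\ell)$. Let $\beta/\ell$ be the
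slope of a supporting line of $g$ at $\ell$. After a reflection we may
assume $\beta\geq0$. When $h(x)=h(L-x)$, we take $\beta=0$. There are
nonnegative measures $\kappa_\pm$ on $(0,\ell]$ such that, for
$0<x\leq\ell$,
\begin{equation}\label{eq:decomposition}
\begin{aligned}
 g(x)&=1-\beta(1-x/\ell)-\int(t-x)_+\dd\kappa_-(t),\\
 g(L-x)&=1+\beta(1-x/\ell)-\int(t-x)_+\dd\kappa_+(t).
\end{aligned}
\end{equation}
These measures are the two halves of $-g''$, with any atom at $\ell$
shared between them. Letting $x\downarrow0$ gives
\begin{equation}\label{eq:mass}
 \int t\dd\kappa_\pm(t)\leq1\pm\beta,\qquad\text{so that }\beta\leq1.
\end{equation}

\begin{proposition}\label{prop:profile}
Suppose that $\pi\leq L\leq\sqrt{12}$, that $0\leq\tau\leq3/4$, and that
\eqref{eq:schrodinger} holds for some nonzero $\phi\in H^1_0(0,L)$. Then
\begin{equation}\label{eq:control}
 0.23\,\tau\beta^2+\frac17\int\sin^2t\dd(\kappa_-+\kappa_+)\leq L-\pi.
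\end{equation}
If also $\beta=0$ or $\tau\geq0.74$, then, with $\omega=\pi/L$,
\begin{equation}\label{eq:cosine}
 2\omega^2\int_0^Lh\sin^2(\omega x)\dd x
 \leq\left(1-\frac{L-\pi}{200L}\right)\int_0^Lh\dd x.
\end{equation}
\end{proposition}
\begin{proof}
\emph{The Neumann constraint.}
We have $\pi/2\leq\ell\leq\sqrt3$. On $[0,\ell]$, let
$\phi_-(t)=\phi(t)$ and $\phi_+(t)=\phi(L-t)$, and define $g_\pm$ in the
same way. Write $\phi_\pm=\alpha\sin t+\chi_\pm$, where
$\alpha=\phi(\ell)/\sin\ell$ and $\chi_\pm\in H^1_0(0,\ell)$. Then
\[
 \int_0^L(\phi'^2-\phi^2)=\alpha^2\sin L+\E_-+\E_+,\qquad
 \E_\pm:=\int_0^\ell(\chi_\pm'^2-\chi_\pm^2)\geq2\int_0^\ell\chi_\pm^2.
\]
In particular, \eqref{eq:schrodinger} forces $\alpha\ne0$. The Dirichlet
Green function of $-\partial_t^2-1$ on $(0,\ell)$ gives
\[
 \chi_\pm(t)^2\leq tG(t)\E_\pm,\qquad
 G(t)=\frac{\sin t\,\sin(\ell-t)}{t\sin\ell}.
\]
By the Cauchy--Schwarz inequality, for every $c>0$,
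\begin{equation}\label{eq:onebreak}
 \alpha^2\sin^2t=(\phi_\pm-\chi_\pm)^2
 \leq(2g_\pm+cG)\left(\frac{\phi_\pm^2}{2g_\pm}+\frac{t\E_\pm}c\right).
\end{equation}
Set $V=2+G$ and $K=G+2(1-t/\ell)$. Take $c=1$ on the left half and
$c=1+\beta$ on the right half. Using \eqref{eq:decomposition} and
\eqref{eq:mass}, integration of \eqref{eq:onebreak} yields
\begin{align*}
 \alpha^2\int\frac{\sin^2t}V\dd\kappa_-
 &\leq\int\frac{\phi_-^2}{2g_-}\dd\kappa_-+(1-\beta)\E_-,\\
 \alpha^2\int\frac{\sin^2t}{V+\beta K}\dd\kappa_+
 &\leq\int\frac{\phi_+^2}{2g_+}\dd\kappa_++\E_+.
\end{align*}
On $(0,\ell)$ we have $h'^2/h^2\geq\beta^2/3$. Since
$2\beta\geq8\tau\beta^2/3$, the unused terms satisfy
\[
 \beta\E_-+\tau\int_0^\ell\frac{h'^2}{h^2}\phi^2
 \geq\frac{\tau\beta^2}3\int_0^\ell(8\chi_-^2+\phi_-^2)
 \geq\frac{8\tau\beta^2\alpha^2}{27}\int_0^\ell\sin^2t\dd t
 \geq0.23\,\tau\beta^2\alpha^2.
\]
Adding these estimates and using \eqref{eq:schrodinger}, we find
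\begin{equation}\label{eq:linear}
 0.23\,\tau\beta^2+\int\frac{\sin^2t}V\dd\kappa_-
 +\int\frac{\sin^2t}{V+\beta K}\dd\kappa_+\leq-\sin L\leq L-\pi.
\end{equation}
Because $-\cot\ell<1/6$, we have
\begin{equation}\label{eq:Gbound}
 G(t)\leq\frac{\sin t}t\left(\cos t+\frac16\sin t\right)<1.02.
\end{equation}
Thus $V+\beta K<7$, and \eqref{eq:control} follows.

\smallskip
\emph{The energy of the cosine.}
By \eqref{eq:decomposition},
\begin{align*}
 J&:=2\omega^2\int_0^Lg\sin^2(\omega x)\dd x-\int_0^Lg\dd x\\
 &=\frac12\int\bigl(\sin^2(\omega t)+(1-\omega^2)t^2\bigr)
   \dd(\kappa_-+\kappa_+)-(1+\omega)(L-\pi).
\end{align*}
The function
\[
 \frac{t^2-\sin^2t}{t^4}=4\int_0^1(1-r)\frac{\sin^2(rt)}{t^2}\dd r
\]
decreases on $(0,\pi]$. Moreover, $0.905<\omega\leq1$ and $\omega^4>2/3$.
Hence $\omega^2t^2-\sin^2(\omega t)\geq\frac23(t^2-\sin^2t)$. With
$U=(2+t^2/\sin^2t)/6$, this gives
\[
 J\leq\int U\sin^2t\dd(\kappa_-+\kappa_+)-1.905(L-\pi).
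\]
Now use \eqref{eq:linear}, multiplied by $1.9$:
\begin{equation}\label{eq:compare}
\begin{aligned}
 J+\frac{L-\pi}{200}\leq{}&-0.437\,\tau\beta^2
 +\int\left(U-\frac{1.9}V\right)\sin^2t\dd\kappa_-\\
 &+\int\left(U-\frac{1.9}{V+\beta K}\right)\sin^2t\dd\kappa_+.
\end{aligned}
\end{equation}

\smallskip
\emph{Comparison of the integrands.}
Put $N=\sin^2t/t$. The function $U$ increases on $(0,\sqrt3]$, and the
middle expression in \eqref{eq:Gbound} decreases on $[0.5,\sqrt3]$. The
function $N$ increases on $(0,0.8]$ and is always less than $0.73$. Also,
$K\leq G+2-2t/\sqrt3$. Evaluation at the endpoints of the following
intervals gives upper bounds $U_0,V_0,K_0,N_0$ for $U,V,K,N$:
\[
\begin{array}{c|cccc|c}
 t&U_0&V_0&K_0&N_0&\Theta\\ \hline
 (0,0.5]&0.515&3.02&3.02&0.46&<0.27\\
 {[0.5,0.8]}&0.541&2.92&2.35&0.65&<0.32\\
 {[0.8,1.1]}&0.588&2.74&1.81&0.73&<0.32\\
 {[1.1,1.4]}&0.670&2.49&1.22&0.73&<0.29\\
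 {[1.4,1.6]}&0.761&2.24&0.62&0.73&<0.15\\
 {[1.6,\sqrt3]}&0.847&2.09&0.24&0.73&<0.06
\end{array}
\]
In every row $U_0V_0<1.9$, and the last column refers to
\[
 \Theta=\frac{N_0U_0^2K_0^2}{2(V_0+K_0)(1.9-U_0V_0)}.
\]
So the first integral in \eqref{eq:compare} is nonpositive. For the
second, note that $K_0\leq V_0$ implies
$V_0+\beta K_0\geq(1+\beta)(V_0+K_0)/2$, and that
\[
 U_0K_0\beta-(1.9-U_0V_0)\leq\frac{U_0^2K_0^2\beta^2}{4(1.9-U_0V_0)}.
\]
The second integrand is therefore at most $\Theta\beta^2t/(1+\beta)$. By
\eqref{eq:mass}, its integral is at most $0.32\beta^2$.

If $\beta=0$ or $\tau\geq0.74$, the right side of \eqref{eq:compare} is
nonpositive. Since $\int_0^Lg\leq L$, this proves \eqref{eq:cosine}.
\end{proof}

\section{The sharp lower bound for symmetric and thin domains}

Wide symmetric domains require two more lemmas. The first rests on a
nodal argument of Pleijel~\cite{Pleijel}.

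\begin{lemma}\label{lem:odd}
If $\Omega\in\mathcal C$ and $\Omega=-\Omega$, then $\mu_1$ has an odd
eigenfunction with nonzero boundary trace.
\end{lemma}
\begin{proof}
Choose an eigenfunction $u$ that is even or odd. By P\'olya's
inequality~\cite{Polya}, $\mu_1$ is strictly smaller than the first
Dirichlet eigenvalue. The positive and negative parts of $u$ have
Rayleigh quotient $\mu_1$, so neither belongs to $H^1_0(\Omega)$. Thus
$u(z_1)>0>u(z_2)$ for some $z_1,z_2\in\partial\Omega$.

Suppose that $u$ is even. By Courant's theorem, $\{u>0\}$ and $\{u<0\}$
are connected. We can then join $z_1$ to $-z_1$ by a path on which $u>0$,
and $z_2$ to $-z_2$ by a path on which $u<0$. The endpoints alternate
along $\partial\Omega$, so the paths meet. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:string}
Let $e$ be measurable on $(0,T)$, with $0\leq e\leq8/5$ and mean $k^2$,
where $k\geq0$. Put $\gamma=kT/2$. Then every $f\in H^1_0(0,T)$ satisfies
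\[
 \int_0^Tef^2\leq\frac{\gamma\tanh\gamma}{1+5k^2\gamma/16}
 \int_0^T(f'^2+k^2f^2).
\]
\end{lemma}
\begin{proof}
We may assume $k>0$. For $s\leq t$, the Dirichlet Green function of
$-\partial^2+k^2$ obeys
\[
 \Gamma(s,t)=\frac{\sinh(ks)\sinh(k(T-t))}{k\sinh(2\gamma)}
 \leq\frac{\sinh^2(\gamma-k|s-t|/2)}{k\sinh(2\gamma)}
 \leq\frac{\tanh\gamma}{2k}\exp(-k|s-t|).
\]
By Schur's test, the best constant in the stated inequality is at most
$\sup_s\int\Gamma(s,t)e(t)\dd t$. Put $\theta=5k^2/8$. Among functions on
$\R$ with values in $[0,8/5]$ and integral $k^2T$, the integral against
$\exp(-k|s-t|)$ is largest for the one equal to $8/5$ on
$|t-s|\leq\theta T/2$. Hence
\[
 \int_0^T\Gamma(s,t)e(t)\dd t
 \leq\tanh\gamma\;\frac{1-\exp(-\theta\gamma)}\theta
 \leq\frac{\gamma\tanh\gamma}{1+\theta\gamma/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:sharp}]
Suppose that $F(\Omega)\leq1$, and rescale so that $\mu_1=1$. Then
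$\sigma_1P\geq A$, and \eqref{eq:steklov} gives
\begin{equation}\label{eq:contrary}
 \Var_\partial(v)\leq\frac1A\int_\Omega|\nabla v|^2,
 \qquad v\in H^1(\Omega).
\end{equation}
In particular, Lemma~\ref{lem:diameter} gives $L\leq D\leq\sqrt{12}$.

\smallskip
\emph{Narrow domains.}
Assume that $w\leq4/3$. In case (i) we have $\beta=0$. In case (ii) we
have $w\leq\sqrt{12}\,\varepsilon_0$, and we take $\varepsilon_0$ so
small that $w\leq4/3$ and $\tau\geq0.74$. In both cases
Lemma~\ref{lem:reduction} and Proposition~\ref{prop:profile} apply.

The image of arclength under projection onto the $x$-axis is
$2\dd x+\eta$. The measure $\eta$ has density
\[
 \sqrt{1+a'^2}+\sqrt{1+b'^2}-2\leq\frac12h'^2,
\]
together with atoms at $0$ and $L$ for any vertical sides. Its total mass
$m=P-2L$ satisfies $0<m\leq2w$. Apply \eqref{eq:contrary} to
$v=\cos(\omega x)$, and use \eqref{eq:cosine} and $P\geq2L$. The result
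is
\begin{equation}\label{eq:excess}
 \int\cos(2\omega x)\dd\eta-\frac2P\left(\int\cos(\omega x)\dd\eta\right)^2
 =P\bigl(2\Var_\partial(v)-1\bigr)\leq-\frac{L-\pi}{100}.
\end{equation}

In case (i), $\eta$ is invariant under $x\mapsto L-x$, so the squared
term vanishes. We can take $x_0=L/2$, and the density of $\eta$ is then
nonincreasing on $(0,L/2)$. By Chebyshev's integral inequality, this
density contributes a nonnegative amount to the first integral. So do the
atoms. Therefore $L=\pi$, and \eqref{eq:control} shows that $h$ is
constant. But then both atoms are positive, contradicting
\eqref{eq:excess}.

In case (ii), \eqref{eq:decomposition} and \eqref{eq:control} give
\[
 h'^2\leq w^2\bigl(\beta/\ell+(\kappa_-+\kappa_+)([\ell/4,\ell])\bigr)^2
 \leq Cw^2(L-\pi)\quad\text{a.e. on }[L/8,7L/8].
\]
Here and below, $C$ denotes an absolute constant. On the rest of $[0,L]$
we have $\cos(2\omega x)\geq1/2$. Hence the left side of
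\eqref{eq:excess} is at least
\[
 \left(\frac12-\frac{2w}\pi\right)m-Cw^2(L-\pi).
\]
Since $m>0$, this contradicts \eqref{eq:excess} when $\varepsilon_0$ is
small enough.

\smallskip
\emph{Wide symmetric domains.}
It remains to treat case (i) with $w>4/3$. Place the center at the
origin. The inradius is $\rho=w/2>2/3$. With $z=(x,y)$ and $\nu$ the
outer normal, set
\[
 e=\frac{z\cdot\nu}\rho-1\quad\text{on }\partial\Omega.
\]
Since $\rho\leq z\cdot\nu\leq D/2\leq\sqrt3$, we have $0\leq e\leq8/5$.
Put $X=A/\rho$. The mean of $e$ is $k^2=2X/P-1$, and $\gamma=kP/4$
satisfies
\[
 16\gamma^2=X^2-(P-X)^2.
\]
Lemma~\ref{lem:width} gives $A^2\leq8w^2$, that is, $X^2\leq32$.
Bonnesen's inequality $\rho P\geq A+\pi\rho^2$~\cite{Osserman} gives
$P-X\geq2\pi/3$. Consequently $\gamma<1.314$. We claim that
\begin{equation}\label{eq:gamma}
 \gamma\tanh\gamma<1+\frac{5\gamma^3}{P^2}=1+\frac{5k^2\gamma}{16}.
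\end{equation}
If $\gamma\leq1.19$, the left side is less than $0.99$. If $\gamma>1.19$,
then $P\leq\sqrt{32}+\sqrt{32-16\gamma^2}$, so $P^2<76$. We also have
$\tanh\gamma<0.866$. The function $1+5\gamma^3/76-0.866\gamma$ decreases
on $[0,1.314]$ and exceeds $0.01$ at the right endpoint. This proves
\eqref{eq:gamma}.

Let $u$ be the odd eigenfunction from Lemma~\ref{lem:odd}. It vanishes at
two opposite boundary points. They divide $\partial\Omega$ into two arcs
of length $P/2$, on each of which $e$ has mean $k^2$. The trace of $u$
lies in $H^1(\partial\Omega)$; write $u_s$ for its arclength derivative.
Lemma~\ref{lem:string} and \eqref{eq:gamma} give
\begin{equation}\label{eq:boundary}
 \int_{\partial\Omega}eu^2<\int_{\partial\Omega}(u_s^2+k^2u^2).
\end{equation}

We finish with Rellich's identity~\cite{Rellich}. Since $\Delta u=-u$,
the $W^{1,1}$ vector field
$(u^2-|\nabla u|^2)z+2(z\cdot\nabla u)\nabla u$ has divergence $2u^2$.
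The Neumann condition and \eqref{eq:boundary} yield
\[
 2\int_\Omega u^2=\rho\int_{\partial\Omega}(1+e)(u^2-u_s^2)
 <\rho(1+k^2)\int_{\partial\Omega}u^2=2A\,\Var_\partial(u).
\]
The last equality uses the oddness of $u$. As
$\int_\Omega u^2=\int_\Omega|\nabla u|^2$, this contradicts
\eqref{eq:contrary}.
\end{proof}

\subsection{Optimality of the lower constant}

The limit on collapsing rectangles was found in \cite{HM}. The following
short argument gives a rate and completes the proof of
Theorem~\ref{thm:sharp}.

\begin{proposition}\label{prop:rectangle}
For $0<\varepsilon\leq1$, the rectangle
$R_\varepsilon=(-1/2,1/2)\times(-\varepsilon/2,\varepsilon/2)$ satisfies
$1<F(R_\varepsilon)\leq1+\sqrt2\,\pi\varepsilon$.
\end{proposition}
\begin{proof}
The lower inequality has just been proved. Here $\mu_1=\pi^2$. The field
$W=(2x,2y/\varepsilon)$ has normal component $1$, divergence $P/A$, and
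length at most $\sqrt2$. If $v$ has mean zero on $R_\varepsilon$, then
\[
 P\,\Var_\partial(v)\leq\int_{\partial R_\varepsilon}v^2
 =\int_{R_\varepsilon}\left(\frac PAv^2+2v\,W\cdot\nabla v\right)
 \leq\left(\frac P{\pi^2A}+\frac{2\sqrt2}\pi\right)
 \int_{R_\varepsilon}|\nabla v|^2.
\]
The last coefficient is therefore an upper bound for $1/\sigma_1$.
Multiply by $\pi^2A/P$ and use $A/P\leq\varepsilon/2$.
\end{proof}

\section{Sharp bounds for collapsing domains}

Let $h$ be a concave probability density on $[0,1]$, and let
$\Omega_\varepsilon=\{0<x<1,\ 0<y<\varepsilon h(x)\}$. Define
\[
 \mu(h)=\inf_f\frac{\int_0^1hf'^2}{\Var_{h\dd x}(f)},\qquad
 \sigma(h)=\inf_f\frac{\int_0^1hf'^2}{\Var_{\mathrm dx}(f)},
\]
where $f$ ranges over nonconstant Lipschitz functions. Henrot and
Michetti~\cite{HM} proved that $F(\Omega_\varepsilon)$ converges to
$F(h):=\mu(h)/\sigma(h)$ as $\varepsilon\downarrow0$, and that
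$\pi^2/12\leq F(h)\leq4$. The optimal bounds are as follows.

\begin{theorem}\label{thm:thin}
Every concave probability density on $[0,1]$ satisfies
$1\leq F(h)\leq2$. The two bounds are attained by $h(x)=1$ and $h(x)=2x$,
respectively.
\end{theorem}
\begin{proof}
The lower bound follows from Theorem~\ref{thm:sharp}(ii) and the
convergence just quoted.

For the upper bound, let $H(x)=\int_0^xh$ and fix $0<x<1$. Concavity
gives $H(x)\geq xh(x)/2$. If $H(x)\leq x$, it also gives
\[
 h(H(x))\geq\frac{H(x)}xh(x)\geq\frac12h(x)^2.
\]
By reflection, $h(H(x))\geq h(x)^2/2$ also when $H(x)\geq x$. For
Lipschitz $f$ we have $\Var_{h\dd x}(f\circ H)=\Var_{\mathrm dx}(f)$, and
\[
 \int_0^1h\,(f\circ H)'^2\dd x
 \leq2\int_0^1h(H)f'(H)^2H'\dd x=2\int_0^1hf'^2\dd x.
\]
Thus $\mu(h)\leq2\sigma(h)$.

For $h=1$ the two problems coincide. For $h=2x$, their first nonconstant
eigenfunctions are $J_0(j_{1,1}x)$ and $J_0(j_{1,1}\sqrt x)$, with
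eigenvalues $j_{1,1}^2$ and $j_{1,1}^2/2$.
\end{proof}

\section{Open problem}

Theorems~\ref{thm:main}--\ref{thm:general}, together with the upper
estimate in \eqref{eq:known}, give
\[
 \frac{\pi^2}{12}\leq\inf_{\mathcal C}F\leq1,\qquad
 2.004<\sup_{\mathcal C}F\leq9.04.
\]
By Theorem~\ref{thm:sharp}, a convex domain with $F\leq1$ would have no
center of symmetry. It would also belong to the family
$w\geq\varepsilon_0D$, which is compact up to similarity.

\begin{openproblem}
Decide whether $F>1$ throughout $\mathcal C$. Find
$\sup_{\mathcal C}F$ and describe the domains that approach it.
\end{openproblem}

\end{document}
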